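# The number of vertices of a tropical variety is bounded by its area, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that the number of vertices of a tropical curve in a compact set is bounded in terms of its area $A$. His bound in $\mathbb R^n$ has order $n^4(A/\delta)^4$, where $\delta$ measures the distance to the boundary of the domain. We prove the bound $\frac14(A/\delta)^2$, which is optimal up to a factor $\pi/2$. We extend the theorem to tropical varieties of every dimension $p$, with the optimal exponent $A^{p+1}$ and a constant independent of $n$. We also show that the maximal genus of a tropical curve of degree $d$ in $\mathbb R^n$ is asymptotic to $(n-1)d^2/2$.

## 1. Introduction

### Definitions

Throughout, $1\le p<n$. A *cycle* in $\mathbb R^n$ is a finite, pure-dimensional, rational polyhedral complex with balanced integer weights $m_\sigma$ on its facets, taken up to refinement. A *global variety* is a cycle with positive weights.

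A *variety in an open set* $U$ is a closed weighted subset $X\subset U$ of pure dimension which, near each $x\in X$, equals $x+X_x$ for a fan variety $X_x$, the *star* at $x$. No realizability is assumed.

Let $T_\sigma$ be the direction space of a cell $\sigma$, and let $\gamma_\sigma\ge1$ be the covolume of $T_\sigma\cap\mathbb Z^n$. For a variety of dimension $k$, put
$$\|X\|=\sum_\sigma m_\sigma\gamma_\sigma\,\mathcal H^k|_\sigma,\qquad \operatorname{Area}(X)=\|X\|(U).$$
A point $v\in X$ is a *vertex* if $X_v$ is not invariant under translation along any line. We write $V(X)$ for the set of vertices. For curves, these are the area and the vertices of [Y].

The *weight vector* $w_e$ of an edge is $m_e$ times a primitive direction vector. For a vertex of a curve, put $\operatorname{val}(v)=\sum_{e\ni v}m_e\ge3$.

Put $u_0=(1,\dots,1)$ and $u_i=-e_i$ for $1\le i\le n$. For $J\subsetneq\{0,\dots,n\}$, let $Q_J$ be the cone spanned by the $u_j$ with $j\in J$. Let $L_k$ be the fan with weight one on each $Q_J$ with $|J|=k$. The *degree* of a $k$-dimensional cycle is its stable intersection number with $L_{n-k}$.

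### Previous results

Yu [Y] proved that if $K\subset U$ is compact, a curve in $U$ of area at most $A$ has boundedly many vertices in $K$. For the standard simplex inside a $\delta$-enlargement, his bound is
$$2(n-1)^2\big(A+n(A/\delta)^2\big)^2.$$
For curves of degree $d$, he obtained the bound $2(n-1)^2d^2$.

Bertrand, Brugallé and López de Medrano [BBL] constructed curves of degree $d$ and genus $(n-1)\binom{d-1}2$, disproving a conjecture of Yu. They asked for the maximal genus. They also proved that the Betti numbers of varieties of given dimension, codimension and degree are bounded, noting that their bounds seem far from sharp and do not improve Yu's for curves. In dimension $p$, they constructed examples with $b_p\ge(n-p)\binom{d-1}{p+1}$. Kennedy-Hunt and Ranganathan [KR] proved finiteness of the combinatorial types of global varieties with fixed asymptotics.

More is known for special classes: hypersurfaces, transversal complete intersections [ST], varieties with a given tropical basis [JS], and linear spaces, which have at most $\binom{n-1}p$ vertices [Sp]. Serre [Se] proved related analytic estimates for balanced graphs, which detect only vertices whose edges span the ambient space.

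To my knowledge, Yu's bounds are the best known for general curves when $n\ge3$. I know of no earlier bound by area when the dimension and codimension both exceed one.

### New results

In Theorems 1 and 2, $K\subset U$ is compact and nonempty, and $\delta$ is a real number with $0<\delta\le\operatorname{dist}(K,\mathbb R^n\setminus U)$.

**Theorem 1.** *Every curve $G$ in $U$ of area at most $A$ satisfies*
$$\#(V(G)\cap K)\le\sum_{v\in V(G)\cap K}(\operatorname{val}(v)-2)\le c_n\Big(\frac A\delta\Big)^2,\qquad c_n=\frac14\,\frac{\int_0^\pi\sin^{n-1}\alpha\,d\alpha}{\int_0^\pi\sin^{n-2}\alpha\,d\alpha}<\frac14 .$$
*For no $n$ does the vertex bound hold with a constant smaller than $c_2=1/(2\pi)$.*

**Theorem 2.** *Put $N=p(p+1)$ and $B=2^{N/2}N!\,(A/\delta^p)^{p+1}$. Every $p$-dimensional variety $X$ in $U$ of area at most $A$ satisfies*
$$\#(V(X)\cap K)\le B.$$
*The stars at these vertices admit fan structures with at most $(p+1)(n+1)^pB$ cones in total. The exponent $p+1$ is optimal whenever $U$ is bounded and $K$ has nonempty interior.*

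**Theorem 3.** *Let $V(n,p,d)$ be the maximal number of vertices of a global variety of dimension $p$ and degree $d\ge1$ in $\mathbb R^n$. There is $\varepsilon_p>0$, depending only on $p$, such that*
$$\varepsilon_p\,(n-p)^pd^{p+1}\le V(n,p,d)\le(n-p)^pd^{p+1}.$$
*Each such variety has a polyhedral structure with at most*
$$(p+1)(n+1)^p\big((n-p)d+1\big)^pd$$
*cells, and this number bounds the sum of its Betti numbers. There are such varieties with $b_p\ge\frac1{p+1}\binom np\binom{d-1}{p+1}$.*

**Theorem 4.** *Every global curve $C$ of degree $d\ge1$ in $\mathbb R^n$ satisfies*
$$b_1(C)\le(n-1)\binom{d-1}2+(n-2)(d-1).$$
*Moreover, $(n-1)(d^2-3d+3)\le V(n,1,d)\le(n-1)d^2$.*

Thus the curves of [BBL] have asymptotically maximal genus as $d\to\infty$, uniformly in $n$. For $n\ge3$, I do not determine the exact maximal genus or the best constant in Theorem 1.

## 2. Intersection theory and area

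A *tropical polynomial* is a maximum of finitely many affine functions with integer slopes, called its monomials. Put $\lambda(x)=\max(0,x_1,\dots,x_n)$. Write $X_\infty=\lim_{\epsilon\to0}\epsilon X$ for the recession cycle of a cycle $X$, where the dilation leaves the weights unchanged. We use the following standard facts.

**(F1) Divisors [AR].** A tropical polynomial $\phi$ and a cycle $X$ define a cycle $\phi\cdot X$ of one dimension less. If $\phi$ is affine on each cell, with linear parts $\phi_\sigma$, the weight of a codimension-one cell $\tau$ is
$$m_\tau=\sum_{\sigma\supset\tau}m_\sigma(\phi_\sigma-\ell)(v_{\sigma/\tau}).\tag{1}$$
Here $v_{\sigma/\tau}$ is a primitive lattice normal pointing into $\sigma$, and $\ell$ is any real linear form equal to $\phi_\tau$ on $T_\tau$.

The operation is local, so it applies in open sets. It is additive in $\phi$ and $X$, vanishes for affine $\phi$, and is compatible with Cartesian products. Successive operations commute. Taking for $\ell$ a subgradient of $\phi$ shows that $\phi\cdot X$ has nonnegative weights if $X$ does.

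We have $\lambda^{n-k}\cdot\mathbb R^n=L_k$ and $\deg X=\deg(\lambda^{\dim X}\cdot X)$.

**(F2) Push-forward [AR].** An integer linear map $f$ pushes cycles forward. Each facet on which $f$ is injective contributes its image, with the weight multiplied by the lattice index. One has $f_*((\phi\circ f)\cdot X)=\phi\cdot f_*X$.

**(F3) Hypersurfaces (see [F, §2]).** Every global variety of codimension one equals $h\cdot\mathbb R^n$ for a tropical polynomial $h$.

**(F4) Invariance of degree [AHR, §§3, 5].** One has $\deg X=\deg X_\infty$. In particular, degree is invariant under translation.

Write $\nabla^X$ for the gradient along the facets of $X$.

**Lemma 5.** *Let $X$ be a variety in $U$, $\phi$ a tropical polynomial, and $\chi$ a Lipschitz function with compact support in $U$. Then*
$$\int\chi\,d\|\phi\cdot X\|=-\int\langle\nabla^X\chi,\nabla^X\phi\rangle\,d\|X\|.$$

*Proof.* By a partition of unity, we may work in a neighbourhood where $X$ is a finite complex with $\phi$ affine on its cells. Let $\mathbf n_{\sigma/\tau}$ be the inward unit normal of $\sigma$ along $\tau$. Then $v_{\sigma/\tau}\equiv(\gamma_\sigma/\gamma_\tau)\mathbf n_{\sigma/\tau}$ modulo $T_\tau$. Choosing $\ell$ in (1) to vanish on $T_\tau^\perp$ gives
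$$m_\tau\gamma_\tau=\sum_{\sigma\supset\tau}m_\sigma\gamma_\sigma\,\phi_\sigma(\mathbf n_{\sigma/\tau}).$$
The divergence theorem on $\sigma$ gives
$$\int_\sigma\langle\nabla^X\chi,\nabla^X\phi\rangle=-\sum_{\tau\subset\sigma}\phi_\sigma(\mathbf n_{\sigma/\tau})\int_\tau\chi .$$
Multiply by $m_\sigma\gamma_\sigma$ and sum over $\sigma$. ∎

Taking the coordinate functions for $\phi$ yields
$$\int\nabla^X\chi\,d\|X\|=0.\tag{2}$$
This says that $X$ is a stationary varifold. It also has the following consequence.

**Corollary 6.** *If $u$ is tangent to every facet of a fan variety $F$, then $F$ is invariant under translation by $\mathbb Ru$.*

*Proof.* Pairing (2) with $u$ gives $\partial_u\|F\|=0$ as a distribution, and $\|F\|$ determines $F$. ∎

The next lemma is a tropical version of the Chern–Levine–Nirenberg inequality [CLN].

**Lemma 7.** *Let $Y$ be a $k$-dimensional variety in $U$, and let $K,\delta$ be as above. If $\phi_1,\dots,\phi_k$ are $\Lambda$-Lipschitz tropical polynomials, then the total weight of $\phi_1\cdots\phi_k\cdot Y$ in $K$ is at most $k!\,(\Lambda/\delta)^k\operatorname{Area}(Y)$.*

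*Proof.* Fix $0<r<\delta$ and put $\chi=\max(0,1-\operatorname{dist}(\cdot,K)/r)$. Let $I_0=\operatorname{Area}(Y)$ and
$$I_j=\int\chi^j\,d\|\phi_j\cdots\phi_1\cdot Y\|.$$
Lemma 5, applied to $\chi^j$, gives $I_j\le(j\Lambda/r)I_{j-1}$. The weight in question is at most $I_k$. Let $r\to\delta$. ∎

## 3. Vertices as intersection points

Let $s(y,z)=y-z$. For a global $p$-dimensional variety $X$, Fink's *Chow hypersurface* is
$$H_X=s_*(X\times L_{n-p-1}).$$
Fink [F, §3] proved that
$$\deg H_X=(n-p)\deg X.\tag{3}$$
By (F3), we can write $H_X=h_X\cdot\mathbb R^n$.

Intersecting with an auxiliary hypersurface to reach lower skeleta is also the idea behind the finiteness proof in [BBL]. The Chow hypersurface has two advantages. It always detects the whole polyhedral structure of $X$, and intersection with it can be expressed using functions that do not depend on $X$.

**Proposition 8.** *Let $h=h_X+g$, where $g$ is a tropical polynomial, possibly the zero function. Let $\mathcal C$ be the complex formed by the domains of linearity of $h$ and their faces.*

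*(a) The cells of $\mathcal C$ contained in $X$ form a polyhedral structure $\mathcal X$ on $X$. Every vertex of $X$ is a $0$-cell.*

*(b) Every $0$-cell of $\mathcal X$ has weight at least one in $h^p\cdot X$.*

*(c) If $\mathcal C$ has a $0$-cell, then $\mathcal X$ has at most $(p+1)(n+1)^p\deg(h^p\cdot X)$ cells.*

*Proof.* (a) Fix any polyhedral structure on $X$. Let $x$ lie in a facet $\sigma$ of it, and in the relative interior $\tau^\circ$ of a cell $\tau\in\mathcal C$. We claim that $T_\tau\subset T_\sigma$.

Suppose that $u\in T_\tau\setminus T_\sigma$. Since the $u_j$ span $\mathbb R^n$, there is $J$ with $|J|=n-p-1$ and
$$\mathbb R^n=T_\sigma\oplus\mathbb Ru\oplus\operatorname{span}Q_J.$$
The polyhedron $\sigma-Q_J$ has dimension $n-1$, contains $x$, and is transverse to $u$. It lies in $H_X$, because all weights are positive and no cancellation occurs.

The function $h$ is affine on a segment centred at $x$ with direction $u$. Both $h_X$ and $g$ are convex, so $h_X$ is affine on this segment too. Hence all monomials of $h_X$ that are maximal at $x$ have the same slope along $u$. It follows that, near $x$, the corner locus $H_X$ is invariant under small translations along $u$. Translating $\sigma-Q_J$ then produces an open set inside $H_X$. This is impossible, and the claim follows.

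By Corollary 6, $X_x$ is invariant under $T_\tau$. Thus $X\cap\tau^\circ$ is open and closed in $\tau^\circ$, and the star of $X$ is locally constant along it. So $X$ is a union of cells of $\mathcal C$, with constant weight on each $p$-cell. If $x$ is a vertex, then $T_\tau=0$.

(b) Let $\tau\in\mathcal C$, and let $E\subset\mathbb Z^n$ be the set of slopes of the monomials of $h$ that are maximal on $\tau^\circ$. A vector $v$ lies in $T_\tau$ exactly when $\langle a,v\rangle$ is independent of $a\in E$. Choose an affine basis $a_0,\dots,a_r\in E$ of the affine span of $E$, so that $r\le n$. In (1), take for $\ell$ the mean of the $a_i$.

Let $\sigma\supset\tau$ be a cell of one dimension more, and put $v=v_{\sigma/\tau}$. The integers $\langle a_i,v\rangle$ are not all equal, so
$$(h_\sigma-\ell)(v)=\max_{a\in E}\langle a,v\rangle-\frac1{r+1}\sum_i\langle a_i,v\rangle\ge\frac1{n+1}.$$
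Apply (1) $p$ times. The weight of a $0$-cell $\tau_0$ in $h^p\cdot X$ is then at least $(n+1)^{-p}$ times the number of complete flags $\tau_0\subset\dots\subset\tau_p$ in $\mathcal X$. This weight is therefore a positive integer.

(c) All cells of $\mathcal C$ have the same lineality space, so under the hypothesis they are all pointed. Every cell of $\mathcal X$ then belongs to a complete flag. By the proof of (b), there are at most $(n+1)^p\deg(h^p\cdot X)$ such flags, and each contains $p+1$ cells. ∎

**Lemma 9.** *Let $Y$ be a cycle in $\mathbb R^n$ of positive dimension, and use coordinates $(x,y)$ on $Y\times X$. Then*
$$(\mathrm{pr}_x)_*\big(\lambda(y-x)^{p+1}\cdot(Y\times X)\big)=h_X\cdot Y.$$

*Proof.* In coordinates $(x',y)$, put $Z=\lambda(y-x')^{p+1}\cdot(\mathbb R^n\times X)$. The unimodular change to coordinates $(y,y-x')$ turns $Z$ into $X\times L_{n-p-1}$. Hence $(\mathrm{pr}_{x'})_*Z=H_X$.

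Let $\Delta$ denote successive intersection with the $n$ functions $\max(x_i,x_i')$. In coordinates $(x,x'-x)$ one sees that $\Delta\cdot(Y\times\mathbb R^n)$ is the diagonal copy of $Y$. We compute $(\mathrm{pr}_x)_*(\Delta\cdot(Y\times Z))$ in two ways.

Applying $\Delta$ before the factors $\lambda$ sets $x'=x$ and gives the left side. Forgetting $y$ first gives, by (F2),
$$\Delta\cdot(Y\times H_X)=h_X(x')\cdot\Delta\cdot(Y\times\mathbb R^n),$$
which pushes forward to the right side. ∎

### Proof of Theorem 2

On $(\mathbb R^n)^{p+1}$, with points $(x^0,\dots,x^p)$, consider the product of $N$ divisors
$$\Psi=\prod_{j=1}^p\lambda(x^j-x^0)^{p+1}.$$
Each of its $N$ functions is $\sqrt2$-Lipschitz. The Cartesian power $X^{p+1}$ is an $N$-dimensional variety in $U^{p+1}$ of area at most $A^{p+1}$. The distance from $K^{p+1}$ to the complement of $U^{p+1}$ is at least $\delta$. By Lemma 7, the zero-dimensional variety $\Psi\cdot X^{p+1}$ has total weight at most $B$ in $K^{p+1}$.

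Let $v$ be a vertex, put $F=X_v$, and let $\mu(v)$ be the weight at $(v,\dots,v)$. The functions in $\Psi$ are positively homogeneous and invariant under diagonal translations. By locality, $\mu(v)=\deg(\Psi\cdot F^{p+1})$. Now forget $x^p,\dots,x^1$ in turn, using Lemma 9 and (F2). This gives
$$\mu(v)=\deg(h_F^p\cdot F).$$

Apply Proposition 8 to $F$ with $g=0$. The complex $\mathcal C$ is a fan, and the origin is a $0$-cell by (a). By (b) and (c), $\mu(v)\ge1$ and $F$ has a fan structure with at most $(p+1)(n+1)^p\mu(v)$ cones. Both bounds now follow from $\sum_{v\in V(X)\cap K}\mu(v)\le B$.

For optimality, take a translate of a coordinate subspace $\mathbb R^{p+1}$ that meets the interior of $K$. In it, take $k$ parallel hyperplanes in each coordinate direction, with all $k^{p+1}$ grid points in $K$. Their union has $k^{p+1}$ vertices and area $O(k)$ in $U$. ∎

### Proof of the upper bounds in Theorem 3

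Summing (1) over a global curve $\Gamma$ shows that $\deg(\phi\cdot\Gamma)$ is the sum of the eventual slopes of $\phi$ along the outgoing weight vectors of the unbounded edges.

Put $D=(n-p)d$. By (3) and commutativity,
$$D=\deg(h_X\cdot L_1)=\max_a\sum_ia_i-\sum_i\min_aa_i,$$
where $a$ runs over the slopes of $h_X$. After subtracting an integer linear function from $h_X$, all its slopes therefore satisfy $a_i\ge0$ and $\sum a_i\le D$. Thus $h_X\le D\lambda+\text{const}$, and so
$$\deg(h_X\cdot\Gamma)\le D\deg(\lambda\cdot\Gamma)$$
for every global curve $\Gamma$. Replacing the factors $h_X$ by $\lambda$ one at a time gives
$$\deg(h_X^p\cdot X)\le D^pd.$$
By Proposition 8(a) and (b), $\#V(X)\le(n-p)^pd^{p+1}$.

For $h=h_X+\lambda$, the same argument gives $\deg(h^p\cdot X)\le(D+1)^pd$. The origin is now a $0$-cell of $\mathcal C$, so Proposition 8(c) gives the bound on cells. A finite complex of pointed polyhedra deformation retracts onto its bounded subcomplex. This gives the bound on Betti numbers. ∎

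## 4. Curves

For a global curve $C$, define its *difference surface* $S(C)=s_*(C\times C)$. By (F2),
$$\|S(C)\|=\sum_{e,e'}|w_e\wedge w_{e'}|\ \mathcal H^2|_{e-e'},\tag{4}$$
where the sum runs over ordered pairs of edges. For nonparallel edges, $0\in e-e'$ exactly when they share a vertex. Only pairs of unbounded edges contribute to the recession cycle. Therefore
$$S(C)_0=\sum_{v\in V(C)}S(C_v),\qquad S(C)_\infty=S(C_\infty).\tag{5}$$

For a two-dimensional fan variety $Z$, let $\theta(Z)=\|Z\|(B_1)/\pi$, where $B_1$ is the unit ball. Let $\nu$ denote either $\theta$ or $\deg$. Both are additive.

**Lemma 10.** *For every global two-dimensional variety $S$ and every point $a$, we have $\nu(S_a)\le\nu(S_\infty)$. Every nonzero two-dimensional fan variety $Z$ satisfies $\nu(Z)\ge1$.*

*Proof.* By (2), $S$ is stationary. The monotonicity formula [Si, §17] states that $\|S\|(B_r(a))/(\pi r^2)$ is nondecreasing in $r$. Its limits at $0$ and $\infty$ are $\theta(S_a)$ and $\theta(S_\infty)$.

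For the degree, translate $a$ to the origin. Then $\deg S_0$ is the weight of the origin in $\lambda^2\cdot S$. All weights of this cycle are nonnegative, so $\deg S_0\le\deg S=\deg S_\infty$.

For the last assertion, take $S=Z$ and $a$ in the interior of a facet. Then $Z_a$ is a positive integer multiple of a rational plane. For such a plane, $\theta$ is its covolume, which is at least one. Its degree is the normalized area of the Newton polygon of the restriction of $\lambda$. That is a two-dimensional lattice polygon, so the degree is also at least one. ∎

By (5) and Lemma 10,
$$\sum_{v\in V(C)}\nu(S(C_v))\le\nu(S(C_\infty)).\tag{6}$$

Let $W=(w_1,\dots,w_k)$ be a list of nonzero integer vectors with sum zero. Write $F_W$ for the sum of the rays $\mathbb R_{\ge0}w_i$ with weight vectors $w_i$.

**Lemma 11.** *If the $w_i$ are not all parallel, then $\nu(S(F_W))\ge k-2$.*

*Proof.* By (4), $S(F_W)\ne0$. Lemma 10 thus settles the case $k=3$.

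Let $k\ge4$. We can order $W$ so that $w_1,w_2$ are independent and the vectors of $W'=(w_1+w_2,w_3,\dots,w_k)$ are not all parallel. Indeed, start with any independent pair $w_1,w_2$. If it fails, then $w_3,\dots,w_k$ are parallel to $w_1+w_2$. In that case the pair $w_1,w_3$ works, because $w_2,w_4$ are independent.

Put $u=w_1+w_2$. Let $\Gamma$ be the sum of the following pieces:

- the rays from $0$ with weight vectors $w_3,\dots,w_k$;
- the segment $[0,u]$ with weight vector $u$;
- the rays from $u$ with weight vectors $w_1,w_2$.

Then $\Gamma$ is balanced, $\Gamma_\infty=F_W$, $\Gamma_0=F_{W'}$, and $S(\Gamma_u)\neq0$. By (6) and induction, $\nu(S(F_W))\ge(k-3)+1$. ∎

The star at a vertex $v$ is $F_W$ for a list of $\operatorname{val}(v)$ primitive vectors. So every global curve satisfies
$$\sum_{v\in V(C)}(\operatorname{val}(v)-2)\le\nu(S(C_\infty)).\tag{7}$$

**Lemma 12.** *With $M=\sum_i|w_i|$, we have $\theta(S(F_W))\le c_nM^2$.*

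*Proof.* Let $\alpha_{ij}$ be the angle between $w_i$ and $w_j$. The cone spanned by $w_i$ and $-w_j$ has angle $\pi-\alpha_{ij}$, so (4) gives
$$2\pi\,\theta(S(F_W))=\sum_{i,j}|w_i||w_j|(\pi-\alpha_{ij})\sin\alpha_{ij}.$$
Balancing gives $\sum_{i,j}|w_i||w_j|\cos\alpha_{ij}=0$. Let $\beta$ be the measure on the unit sphere with mass $|w_i|$ at $w_i/|w_i|$. Subtracting the two identities, we get
$$2\pi\,\theta(S(F_W))=\mathcal E(\beta):=\iint\kappa(\langle x,y\rangle)\,d\beta(x)\,d\beta(y),$$
where $\kappa(t)=(\frac\pi2+\arcsin t)\sqrt{1-t^2}-t$.

The derivative
$$\kappa'(t)=-\frac{t\,(\pi/2+\arcsin t)}{\sqrt{1-t^2}}$$
has only nonpositive Taylor coefficients. Hence $\kappa(t)=\frac\pi2-\sum_{j\ge2}a_jt^j$ with $a_j\ge0$. Letting $t\to1$ shows that $\sum a_j<\infty$. Each kernel $\langle x,y\rangle^j=\langle x^{\otimes j},y^{\otimes j}\rangle$ is positive semidefinite. Thus $\mathcal E(\eta)\le0$ for every signed measure $\eta$ of total mass zero.

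Write $\beta=M\omega+\eta$, where $\omega$ is the uniform probability measure. The cross term vanishes by rotation invariance. The odd part of $\kappa$ integrates to zero against $\omega\otimes\omega$. Therefore
$$\mathcal E(\beta)\le M^2\mathcal E(\omega)=M^2\,\frac\pi2\iint\sqrt{1-\langle x,y\rangle^2}\,d\omega\,d\omega=2\pi c_nM^2 .$$
The last equality holds because the angle between two uniform points has density proportional to $\sin^{n-2}\alpha$. ∎

For $n=2$, Lemma 12 is the isoperimetric inequality for the Newton polygon.

### Proof of Theorem 1

Put $\rho=\operatorname{dist}(\cdot,K)$. For $r\in(0,\delta)$ outside the countable set $\rho(V(G))$, let
$$M(r)=\sum_{x\in G,\ \rho(x)=r}|w_{e(x)}|,$$
where $e(x)$ is the edge through $x$. Since $\rho$ is $1$-Lipschitz, the area formula on each edge gives $\int_0^\delta M(r)\,dr\le A$. Choose $r$ with $M(r)\le A/\delta$. In particular, $G\cap\{\rho=r\}$ is finite.

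The closure of $G\cap\{\rho<r\}$ is a finite union of segments. It is balanced except at its leaves, which lie in $\{\rho=r\}$. Prolong each leaf to a ray with the same weight vector, adding weights on overlaps. The result is a global curve $C$ with $C_\infty=F_W$ and $\sum|w_i|\le A/\delta$.

Every vertex of $G$ in $K$ is a vertex of $C$, and its value of $\operatorname{val}$ has not decreased. The bound follows from (7) with $\nu=\theta$, together with Lemma 12.

For the last assertion, let $P$ be the convex hull of the lattice points in a disc of radius $R>2$ in a coordinate plane. Its perimeter is at most $2\pi R$, and its area is at least $\pi(R-2)^2$. A plane curve $C$ dual to a regular unimodular triangulation of $P$ has at least $2\pi(R-2)^2$ vertices.

Take $U=B_1$, $K=\overline{B_\eta}$ and $\delta=1-\eta$. As $C$ is shrunk towards the origin, all its vertices enter $K$, and its area in $U$ tends to the perimeter of $P$. Letting $R\to\infty$ and $\eta\to0$ shows that the constant must be at least $1/(2\pi)$. ∎

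### Proof of the genus bound in Theorem 4

By (F2), Lemma 9 and (3),
$$\deg S(L_1)=\deg(h_{L_1}\cdot L_1)=\deg H_{L_1}=n-1.$$

First suppose that $C$ is connected and that $C_\infty=dL_1$, meaning $L_1$ with weight $d$. Since $n\ge2$, $C$ is not a straight line. Let it have $V$ vertices and $E$ bounded edges. Its unbounded edges have total weight $(n+1)d$. So (7) with $\nu=\deg$ gives
$$2E+(n+1)d-2V\le(n-1)d^2.$$
Since $b_1(C)=E-V+1$, we obtain
$$b_1(C)\le f(d):=\tfrac12(d-1)\big((n-1)d-2\big)=(n-1)\tbinom{d-1}2+(n-2)(d-1).$$

If $C_\infty=dL_1$ and $C$ is disconnected, its components have recession cycles $d_iL_1$ with $d_i\ge1$ and $\sum d_i=d$. The bound persists because
$$f(a+b)-f(a)-f(b)=(n-1)ab-1\ge0.$$

For general $C$, we use Yu's saturation trick [Y, §6]. The outgoing weight vector $w$ of an unbounded edge is the nonnegative combination
$$w=\lambda(w)u_0+\sum_{i=1}^n(\lambda(w)-w_i)u_i.$$
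Replace a tail of each unbounded edge by rays in the directions $u_i$ with these weights. Since $\sum_w\lambda(w)=d$, the new curve $C'$ has $C'_\infty=dL_1$. It contains a deformation retract of $C$ as a subgraph. Hence $b_1(C)\le b_1(C')\le f(d)$. ∎

## 5. The lower bounds in Theorems 3 and 4

Call a vertex of a $p$-dimensional variety *simple* if its star is the image of the standard hyperplane $L_p\subset\mathbb R^{p+1}$ under a linear embedding that identifies $\mathbb Z^{p+1}$ with a saturated sublattice of $\mathbb Z^n$. Put $I=\binom{d-1}{p+1}$.

**Lemma 13.** *Suppose that a global $p$-dimensional variety $X$ of degree one has $t$ simple vertices. Then there is a global $p$-dimensional variety of degree $d$ with at least $t(1+(p+1)I)$ vertices and with $b_p\ge tI$.*

*Proof.* The standard simplex of size $d$ in $\mathbb R^{p+1}$ has $I$ interior lattice points. Perform a stellar subdivision at each of them in turn. This preserves regularity.

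At each step, the new point lies in the relative interior of an interior $k$-face, with $1\le k\le p+1$. That face belongs to at least $p+2-k$ maximal simplices, and each of them is split into $k+1$ pieces. So the step adds at least $k(p+2-k)\ge p+1$ maximal simplices.

Choose a tropical polynomial $q$ inducing the final triangulation, with coefficient zero at the corners. All its other slopes are interior points of the simplex, so $q=d\lambda$ outside a bounded set. The hypersurface of $q$ has at least $1+(p+1)I$ vertices, and its complement has $I$ bounded regions. After shrinking, it agrees with $dL_p$ outside an arbitrarily small ball.

Multiply the weights of $X$ by $d$, and insert a copy of this hypersurface near each simple vertex. By (F4), the result has degree $d$. The boundaries of the $tI$ bounded regions are linearly independent $p$-cycles in a $p$-dimensional complex, so $b_p\ge tI$. ∎

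**Curves.** A trivalent tropical line with ends $u_0,\dots,u_n$ has $n-1$ vertices. At each vertex, the three weight vectors are the sums of the $u_i$ over the blocks of a partition of $\{0,\dots,n\}$. Hence every vertex is simple. Lemma 13 gives
$$V(n,1,d)\ge(n-1)(d^2-3d+3),$$
and it also recovers the genus attained in [BBL]. The upper bound on $V(n,1,d)$ is part of Theorem 3. This completes the proof of Theorem 4.

**Arbitrary dimension.** Following Graham and Sloane [GS], sort the $(p+1)$-subsets of $\{0,\dots,n\}$ by their sum modulo $n+1$, and let $\mathcal T$ be a largest class. No two members of $\mathcal T$ share $p$ elements, and
$$|\mathcal T|\ge\frac1{n+1}\binom{n+1}{p+1}=\frac1{p+1}\binom np\ge\frac{(n-p)^p}{(p+1)!}.$$

For $T\in\mathcal T$, put $u_T=\sum_{i\in T}u_i$. Let $P_T$ be the fan with weight one on each cone spanned by $p$ of the vectors $-u_T$ and $u_i$ ($i\in T$). It is a standard hyperplane in the span of $Q_T$. Let $P_T'$ be its translate by $u_T$. As weighted chains,
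$$P_T'-P_T=\sum_{\substack{J\subset T\\|J|=p}}[u_T+Q_J]+\sum_{\substack{J\subset T\\|J|=p-1}}\big[[0,u_T]+Q_J\big]-\sum_{\substack{J\subset T\\|J|=p}}[Q_J].$$
This cycle is supported in $Q_T$. Each $p$-set $J$ lies in at most one $T\in\mathcal T$, so
$$X=L_p+\sum_{T\in\mathcal T}(P_T'-P_T)$$
has nonnegative weights. It has degree one by (F4).

The point $u_T$ lies in the relative interior of $Q_T$. It therefore lies outside $L_p$, outside $P_T$, and outside every $Q_{T'}$ with $T'\ne T$. So the star of $X$ at $u_T$ is $P_T$, and $X$ has at least $|\mathcal T|$ simple vertices.

Finally, $\big(1+(p+1)\binom{d-1}{p+1}\big)/d^{p+1}$ is bounded below, for $d\ge1$, by a positive constant depending only on $p$. Lemma 13 now gives both lower bounds in Theorem 3. ∎
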